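\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\oa}{\overline{\bm{\alpha}}}
\newcommand{\oX}{\overline{\mathbf{X}}}
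\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\OL}{\mathrm{OL}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\title[A cycle criterion for large network games]{A cycle criterion for the equivalence of open-loop and closed-loop equilibria in large network games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the weighted directed networks on which open-loop and closed-loop Nash equilibria of large stochastic differential games agree. For displacement semimonotone games with compact action sets, we bound the distance from any closed-loop approximate equilibrium to the open-loop equilibrium in terms of the weight of the short directed cycles of the network. Conversely, any network whose short cycles have non-negligible weight carries a game in which the two notions differ at leading order. The interactions need not be weak. The equilibria agree on random directed graphs of bounded degree and for independent Gaussian couplings of size $n^{-1/2}$, whereas on undirected networks weak interaction turns out to be necessary.
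\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a game played by $n$ players over a time interval $[0,T]$. Player $i$ steers an $\R^d$-valued state
\begin{equation}\label{eq:state}
dX^i_t=\alpha^i_t\,dt+dW^i_t,
\end{equation}
driven by a Brownian motion of its own, and wishes to minimize
\begin{equation}\label{eq:cost}
\E\bigg[\int_0^T\big(L^i(\alpha^i_t)+F^i(\bX_t)\big)dt+G^i(\bX_T)\bigg],\qquad \bX=(X^1,\dots,X^n).
\end{equation}
The players interact through an $n\times n$ matrix $J$, in which $J_{ij}$ is the weight of player $j$ in the cost of player $i$. Two typical cases are
\begin{equation}\label{eq:examples}
F^i(\bx)=f^i\Big(x^i,\sum_{j=1}^nJ_{ij}\phi(x^j)\Big)\qquad\text{and}\qquad F^i(\bx)=\sum_{j=1}^nJ_{ij}f(x^i-x^j).
\end{equation}
To complete the description, one must say what happens when a player deviates. There are two standard choices.

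\medskip\noindent\textbf{Open-loop game:} Controls are adapted functions of the noise. A deviation by one player leaves the control processes of the others unchanged.

\medskip\noindent\textbf{Closed-loop game:} Controls are adapted functions of the states. The other players see the effect of a deviation and react to it.

\medskip
The closed-loop game is usually the better model, and the open-loop game is much easier to solve. The question of when the two have nearly the same equilibria for large $n$ goes back to Fudenberg and Levine \cite{FL}. The usual answer is that they do when each player is negligible to each of the others, since nobody then has a reason to react. In mean field games this is made rigorous by the limit theorems of \cite{CDLL,Lacker}; see also \cite{CJ} for a direct comparison in linear-quadratic models.

The closest prior work is that of Cirant, Jackson and Redaelli \cite{CJR}, who treat nonlinear monotone games with no symmetry. In our notation, they bound the total squared distance between the two equilibria by a multiple of
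\begin{equation}\label{eq:CJR}
\Big(\max_i\sum_jJ_{ij}^2\Big)\sum_{i,j}J_{ij}^2,
\end{equation}
provided that this quantity is small, and they ask whether the condition can be relaxed. On a $D$-regular graph it requires $D\gtrsim\sqrt n$. Games on sparse graphs are studied in \cite{LS,CR,NT}, and it is known that the mean field description fails there \cite{LS}. On the other hand, Feng, Fouque and Ichiba \cite{FFI} observed that the two equilibria of a linear-quadratic game on a directed chain coincide exactly, although the interaction is strong. So weakness of the interaction is not the whole explanation.

The purpose of this paper is to give a necessary and sufficient condition on the network, for the class of displacement semimonotone games with compact action sets. It does not matter whether the others react to player $i$, but only whether their reaction finds its way back to player $i$.

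\subsection{A criterion in terms of cycles}
Normalize $J$ to have zero diagonal and operator norm at most one. For $k\ge2$, define the \emph{weight of the $k$-cycles} by
\begin{equation}\label{eq:kappa}
\kappa_k(J):=\frac1{\sqrt n}\max_{\Theta_1,\dots,\Theta_{k-1}}\big|\diag(J\Theta_1J\cdots\Theta_{k-1}J)\big|,\qquad \kappa(J):=\sup_{k\ge2}2^{-k}\kappa_k(J).
\end{equation}
The maximum is over diagonal matrices with entries in $[-1,1]$, and $\diag(M)\in\R^n$ is the vector of diagonal entries of $M$. The $i$th entry in \eqref{eq:kappa} is a weighted sum over closed walks of length $k$ from $i$, and $0\le\kappa_k\le1$.

Let $\oa$ be the open-loop equilibrium. Let $\ba$ be any closed-loop profile, possibly path-dependent, in which the average gain from a unilateral deviation is $\eps$. Theorem \ref{thm:upper} states that, when the two are driven by the same noise,
\begin{equation}\label{eq:intro}
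\frac1n\sum_{i=1}^n\E\int_0^T|\alpha^i_t-\overline\alpha^i_t|^2dt\le C\big(\eps+\kappa(J)^{2\theta}\big).
\end{equation}
The constants $C,\theta>0$ do not depend on $n$ or $J$, and $\theta=1$ for short horizons. Theorem \ref{thm:lower} is a converse. If $\kappa_k(J)\ge\eta$, there is a game on $J$, with states in $\R^k$, for which the left side of \eqref{eq:intro} is at least $c(k,\eta)>0$ in every closed-loop Nash equilibrium. Hence \emph{the two formulations are asymptotically equivalent for all games on a sequence of networks $J^n$ if and only if $\kappa_k(J^n)\to0$ for every $k\ge2$}. We describe three cases, which are worked out in Section \ref{sec:examples}.

\subsubsection{Undirected networks}
If $J$ is symmetric, every edge is a cycle of length two, and the criterion reduces to $\sum_{i,j}J_{ij}^2=o(n)$. Weak interaction is therefore necessary in this case. For $D$-regular graphs the condition is $D\to\infty$.

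\subsubsection{Sparse directed networks}
If $J$ has nonnegative entries, the criterion is that $\tr(J^k)=o(n)$ for every $k\ge2$. On an acyclic network $\kappa=0$, so the equilibria coincide exactly, which extends the observation of \cite{FFI} to nonlinear games. On a random $D$-regular directed graph, $\kappa$ is $O(n^{-1/2})$ for every $D\ge1$. For bounded $D$ the quantity \eqref{eq:CJR} is of order $n$.

\subsubsection{Disordered couplings}
Let the $J_{ij}$ be centered Gaussians of size $n^{-1/2}$, with correlation $\varrho$ between $J_{ij}$ and $J_{ji}$. The field $\sum_jJ_{ij}W^j_t$ then has fluctuations of order one, and \eqref{eq:CJR} is again of order $n$. The criterion holds if and only if $\varrho=0$. Here it holds because of cancellations, since the underlying graph is complete.

\subsection{Comparing the two games}
Let $v^i(t,\bx)$ be the cost of player $i$ in the open-loop equilibrium started at $(t,\bx)$, and let $u^i(t,\bx)$ be that player's adjoint variable. In a control problem one would have $D_iv^i=u^i$. In a game one finds instead
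\[
D_iv^i=u^i+c^i,
\]
where $c^i$ is the effect of $x^i$ on the cost of player $i$ through the response of the others. This is a version of the classical strategic term of differential games \cite{SH}.

We first show that the left side of \eqref{eq:intro} is comparable, from above \emph{and} below, to an explicit functional of $c=(c^1,\dots,c^n)$, up to an error of order $\eps$ (Theorem \ref{thm:twosided}). Comparing two information structures at fixed $n$, by inserting the value function of one into the equations of the other, is a technique used for cooperative problems in \cite{JL}. The energy estimate that we apply to the error follows \cite{CDLL}, and the closed-loop system is treated as a perturbation of the open-loop one in \cite{CJR}. What allows strong interactions here is that the argument needs only an \emph{operator norm} bound on the cross derivatives $D_jv^i$, and no dimension-free a priori bound on the closed-loop equilibrium.

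We then estimate $c$. Monotonicity lets us solve the linearized open-loop system by a geometrically convergent iteration, on any horizon. Each iterate is an average of products of $J$ with diagonal matrices, and $c$ is read off from the diagonal of such products. This leads to \eqref{eq:kappa}. Products of this kind also appear in the theory of freeness over the diagonal \cite{ACDGM}, though we use no results from it.

\subsection{Outlook}
Our bounds are averaged over the players and require compact action sets. They therefore do not contain those of \cite{CJR}, which are summed over the players and cover unbounded controls and Lasry--Lions monotone data. We do not claim that the exponent $\theta$ is optimal for long horizons. When the criterion fails, we show that the two equilibria can differ, but we do not identify the closed-loop limit.

\subsection{Organization of the paper}
Section \ref{sec:notation} fixes notation, and Section \ref{sec:games} sets up the two games. The main results are stated and proved in Section \ref{sec:main}. Section \ref{sec:examples} estimates $\kappa$ for the networks discussed above.

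\section{Notation and preliminaries}\label{sec:notation}

\subsection{Vectors and matrices}
We write $\bx=(x^1,\dots,x^n)\in(\R^d)^n$, and $D_i$ is the gradient in $x^i$. The Euclidean and Frobenius norms are denoted by $|\cdot|$, and the operator norm by $|\cdot|_\op$. An $nd\times nd$ matrix $M$ is viewed as an array of $d\times d$ blocks $M_{ij}$. An $n\times nd$ matrix has $1\times d$ blocks, and when necessary we regard it as $nd\times nd$ by adding $d-1$ zero rows to each block.

A \emph{network} is a real $n\times n$ matrix $J$ with zero diagonal and $|J|_\op\le1$. Put $\JJ=J\otimes I_d$, and let $\cD$ be the set of block diagonal matrices of operator norm at most one. Define
\[
\cE:=\begin{cases}\{E:\ |E_{ij}|_\op\le J_{ij}\text{ for all }i,j\}&\text{if all entries of $J$ are nonnegative},\\ \{\Theta\JJ\Theta':\ \Theta,\Theta'\in\cD\}&\text{otherwise.}\end{cases}
\]
In both cases $\JJ\in\cE$ and $\cD\cE\cD\subset\cE$. Every $E\in\cE$ has zero diagonal blocks and satisfies $|E|_\op\le1$ and $|E|\le\sqrt d\,|J|$.

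\subsection{Probabilistic set-up}
Let $\PP$ be Wiener measure on $C([0,T];(\R^d)^n)$, with canonical process $\bB$ and the completed natural filtration. Write $\E_s$ for conditional expectation at time $s$. Let $\cH_t$ be the Hilbert space of square-integrable progressively measurable $(\R^d)^n$-valued processes on $[t,T]$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Finally, let $\mu$ be Lebesgue measure on $[0,T]$ plus a unit mass at $T$.

\section{Problem formulations}\label{sec:games}

Write $\bF=(D_1F^1,\dots,D_nF^n)$. Let $\partial F$ be the $n\times nd$ matrix with blocks $1_{i\ne j}(D_jF^i)^\top$. Define $\bG$ and $\partial G$ in the same way. The following is assumed throughout.

\begin{assumption}\label{ass}
There are a network $J$ and constants $K\ge1$ and $\gamma\in(0,1]$ such that:
\begin{enumerate}[(i)]
\item The action set $A^i\subset\{a\in\R^d:|a|\le K\}$ is nonempty, compact and convex. The function $L^i:A^i\to\R$ is bounded and lower semicontinuous, and $L^i-\frac12|\cdot|^2$ is convex.
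\item The functions $F^i,G^i$ are $C^2$. At every point, $D\bF,D\bG\in K(\cD+\cE)$ and $\partial F,\partial G\in K\cE$.
\item As quadratic forms, $D\bF\ge-C_FI$ and $D\bG\ge-C_GI$, where $C_F,C_G\ge0$ and $\frac12C_FT^2+C_GT\le1-\gamma$.
\end{enumerate}
\end{assumption}

Condition (iii) is displacement semimonotonicity, as in \cite{CJR}. It holds for every $T$ if $\bF$ and $\bG$ are monotone, and it follows from (ii) if $T$ is small. Condition (ii) covers the first example in \eqref{eq:examples}, with weights of any sign, if $\phi:\R^d\to\R^d$ and $f^i=f^i(x,h)$ are $C^2$ and $D\phi$, $D_hf^i$, $D_{xx}f^i$, $D_{xh}f^i$ are uniformly bounded. It covers the second if $J$ is nonnegative with bounded row sums and $Df,D^2f$ are bounded and continuous.

\begin{convention}
The letter $C$ denotes a finite constant that depends only on $(K,\gamma,T,d)$ and may change from line to line. To treat running and terminal costs together, we set $\Psi^i_s=F^i$ for $s<T$ and $\Psi^i_T=G^i$, and we define $\bm\Psi_s$ and $\partial\Psi_s$ accordingly.
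\end{convention}

The Hamiltonian $H^i(p)=\max_{a\in A^i}(-a\cdot p-L^i(a))$ is convex and $C^1$, and $DH^i$ is $1$-Lipschitz. The maximum is attained at $-DH^i(p)$, and
\begin{equation}\label{eq:fenchel}
L^i(a)+a\cdot p+H^i(p)\ge\tfrac12|a+DH^i(p)|^2,\qquad a\in A^i.
\end{equation}
Let $\cA^i$ be the set of progressively measurable $A^i$-valued processes, and let $\cA=\prod_i\cA^i$. We fix an initial state $\bx_0$. None of our constants depend on it.

\subsection{The open-loop game}
In the game started at $(t,\bx)$, a profile $\beta\in\cA$ produces the state $\bX^\beta_s=\bx+\int_t^s\beta_r\,dr+\bB_s-\bB_t$. The cost of player $i$ is \eqref{eq:cost}, with the integral over $[t,T]$. For $(t,\bx)=(0,\bx_0)$ we denote it by $\cJ^i_\OL(\beta)$. The adjoint process is
\[
\cP(\beta)_s:=\E_s\int_{[s,T]}\bm\Psi_r(\bX^\beta_r)\,\mu(dr).
\]
The next lemma is standard in substance. We include a proof to keep track of the constants.

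\begin{lemma}\label{lem:OL}
For each $(t,\bx)$ there is a unique open-loop Nash equilibrium $\oa$, with state $\oX$. There is a function $u=(u^1,\dots,u^n)$, $C$-Lipschitz in $\bx$, such that
\[
\cP(\oa)_s=u(s,\oX_s),\qquad \oa_s=a(s,\oX_s),\qquad\text{where } a^i:=-DH^i(u^i).
\]
The equilibrium cost $v^i(t,\bx)$ is continuous, is $C^{1,2}$ for $t<T$, and solves
\begin{equation}\label{eq:vPDE}
\partial_tv^i+\tfrac12\tr D^2v^i+a\cdot Dv^i+L^i(a^i)+F^i=0,\qquad v^i(T,\cdot)=G^i.
\end{equation}
\end{lemma}

\begin{proof}
The map $\cP$ is $C$-Lipschitz on $\cH_t$. For $\beta,\beta'\in\cH_t$, put $\xi_r=\int_t^r(\beta-\beta')$, so that $\E|\xi_r|^2\le(r-t)\|\beta-\beta'\|^2$. Fubini's theorem and (iii) give
\begin{equation}\label{eq:mono}
\langle\cP(\beta)-\cP(\beta'),\beta-\beta'\rangle=\E\int_{[t,T]}\big(\bm\Psi_r(\bX^\beta_r)-\bm\Psi_r(\bX^{\beta'}_r)\big)\cdot\xi_r\,\mu(dr)\ge-(1-\gamma)\|\beta-\beta'\|^2.
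\end{equation}
The $i$th component of $\cP$ is the gradient of the state cost of player $i$ with respect to $\beta^i$. Applying \eqref{eq:mono} to profiles that differ in one component shows that each player's problem is convex. So $\oa$ is an equilibrium if and only if $\overline\alpha^i=-DH^i(\cP(\oa)^i)$ for all $i$.

Let $\ell(\beta)=\E\int_t^T\sum_i(L^i(\beta^i_s)-\frac12|\beta^i_s|^2)\,ds$ on $\cA$, and $\ell=+\infty$ elsewhere. This is a convex lower semicontinuous functional, and the equilibrium condition is equivalent to
\begin{equation}\label{eq:VI}
\ell(\beta)-\ell(\oa)+\langle\oa+\cP(\oa),\beta-\oa\rangle\ge0\qquad\text{for all }\beta\in\cH_t.
\end{equation}
The map $I+\cP$ is Lipschitz and $\gamma$-strongly monotone. Hence $\beta\mapsto\mathrm{prox}_{\tau\ell}(\beta-\tau\beta-\tau\cP(\beta))$ is a contraction for small $\tau>0$, with $\tau$ and the contraction factor depending only on $(K,\gamma,T)$. Its fixed point is the unique solution of \eqref{eq:VI}. The fixed point is $C$-Lipschitz in $\bx$ and depends only on the increments of $\bB$ after time $t$.

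Thus $u(t,\bx):=\cP(\oa)_t$ is deterministic and $C$-Lipschitz in $\bx$. Conditioning at time $s$ and using uniqueness gives $\cP(\oa)_s=u(s,\oX_s)$. The identity $u(t,\bx)=\E[u(s,\oX_s)+\int_t^s\bF(\oX_r)dr]$ shows that $u$ is locally H\"older in time. Therefore $a$ and $L^i(a^i)=-a^i\cdot u^i-H^i(u^i)$ are locally H\"older. The claims about $v^i$ now follow from the Feynman--Kac formula and interior Schauder theory \cite[Chapter 3]{Friedman}.
\end{proof}

\subsection{Linearization of the open-loop equilibrium}\label{sec:lin}
In this subsection we assume that each $H^i$ is $C^2$. Fix $(t,\bx)$. Let $S_s$ be the block diagonal matrix with blocks $D^2H^i(u^i(s,\oX_s))$, so that $0\le S_s\le I$, and let $Q_s=D\bm\Psi_s(\oX_s)$. For $\beta\in\cH_t$, define
\[
(\cK\beta)_s=\E_s\int_{[s,T]}Q_r\Big(\int_t^r\beta\Big)\mu(dr),\qquad b_s=\E_s\int_{[s,T]}Q_r\,\mu(dr),\qquad \cM=I+S^{1/2}\cK S^{1/2}.
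\]
The computation in \eqref{eq:mono} gives
\begin{equation}\label{eq:coercive}
\langle\cM\beta,\beta\rangle\ge\gamma\|\beta\|^2,\qquad\|\cM\beta\|\le C\|\beta\|.
\end{equation}
In particular $\cM$ is invertible. Letting operators act on matrix-valued processes column by column, set
\begin{equation}\label{eq:Phi}
\Phi_s:=I-\int_t^s\big(S^{1/2}\cM^{-1}S^{1/2}b\big)_r\,dr,\qquad \Gamma(t,\bx):=\E\int_{[t,T]}\partial\Psi_s(\oX_s)\,\Phi_s\,\mu(ds).
\end{equation}
We call $c^i:=\Gamma_{ii}^\top\in\R^d$ the \emph{strategic term} of player $i$, and we write $c=(c^1,\dots,c^n)$.

\begin{lemma}\label{lem:lin}
The $L^2$ derivative of $\oX_s$ with respect to $\bx$ in the direction $\bz$ is $\Phi_s\bz$, and
\begin{equation}\label{eq:envelope}
Dv^i\cdot\bz=u^i\cdot z^i+(\Gamma\bz)_i.
\end{equation}
In particular $D_iv^i=u^i+c^i$. Moreover, $|\Gamma|_\op\le C$, $|c^i|\le C$ and $|c|\le C|J|$.
\end{lemma}

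\begin{proof}
By \eqref{eq:coercive}, the operator $I+S\cK$ has the bounded inverse $I-S^{1/2}\cM^{-1}S^{1/2}\cK$. The process $\dot\alpha:=-S^{1/2}\cM^{-1}S^{1/2}b\bz$ solves $(I+S\cK)\dot\alpha=-Sb\bz$.

Let $\dot\alpha^\eta$ be the difference quotient of the equilibria started at $\bx+\eta\bz$ and at $\bx$. It solves the same equation with $S$ and $Q$ replaced by averages $S^\eta,Q^\eta$ along line segments. These satisfy the same bounds, and they converge in measure to $S,Q$ as $\eta\to0$. Subtracting the two equations,
\[
(I+S^\eta\cK^\eta)(\dot\alpha^\eta-\dot\alpha)=(Sb-S^\eta b^\eta)\bz+(S\cK-S^\eta\cK^\eta)\dot\alpha.
\]
The right side tends to zero by dominated convergence, and the inverses are uniformly bounded. So $\dot\alpha^\eta\to\dot\alpha$ in $\cH_t$, which is the first claim.

Write $P=\cP(\oa)$. Since $L^i(\overline\alpha^i)=DH^i(P^i)\cdot P^i-H^i(P^i)$, its derivative in the direction $\bz$ is $-P^i\cdot\dot\alpha^i$. Therefore
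\[
Dv^i\cdot\bz=-\E\int_t^TP^i_s\cdot\dot\alpha^i_s\,ds+\E\int_{[t,T]}D_i\Psi^i_s(\oX_s)\cdot\Big(z^i+\int_t^s\dot\alpha^i\Big)\mu(ds)+(\Gamma\bz)_i.
\]
By Fubini's theorem the middle term equals $u^i\cdot z^i+\E\int_t^TP^i_s\cdot\dot\alpha^i_s\,ds$. This proves \eqref{eq:envelope}.

Finally, $\oX$ solves an SDE with additive noise and $C$-Lipschitz drift, so $|\Phi_s|_\op\le C$ a.s. The remaining bounds follow from $|\partial\Psi_s|_\op\le K$ and $|\partial\Psi_s|\le K\sqrt d\,|J|$.
\end{proof}

\subsection{The closed-loop game}
We use the weak formulation. The state is $\bX=\bx_0+\bB$, so an element of $\cA^i$ is now a function of the past of all the states. For $\ba\in\cA$, let $\PP^{\ba}$ be the Girsanov measure under which $\bW^{\ba}=\bB-\int_0^\cdot\ba_s\,ds$ is a Brownian motion. Then \eqref{eq:state} holds under $\PP^{\ba}$. Let $\cJ^i_\CL(\ba)$ be the cost \eqref{eq:cost} computed under $\PP^{\ba}$. The \emph{average regret} of $\ba$ is
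\[
\eps(\ba):=\frac1n\sum_{i=1}^n\Big(\cJ^i_\CL(\ba)-\inf_{\beta\in\cA^i}\cJ^i_\CL(\beta,\ba^{-i})\Big).
\]
A closed-loop Nash equilibrium is a profile with $\eps(\ba)=0$.

Given $\ba$, consider for each $i$ the backward SDE
\begin{equation}\label{eq:BSDE}
Y^i_t=G^i(\bX_T)+\int_t^T\Big(F^i(\bX_s)-H^i(Z^{ii}_s)+\sum_{j\ne i}Z^{ij}_s\cdot\alpha^j_s\Big)ds-\sum_{j}\int_t^TZ^{ij}_s\cdot dB^j_s.
\end{equation}
Its driver is Lipschitz in $Z$, and $F^i,G^i$ grow at most quadratically. So it has a unique solution, with moments of all orders \cite[Theorem 5.1]{EPQ}. The same moments are finite under every $\PP^{\beta}$, because the controls are bounded.

\begin{lemma}\label{lem:BR}
We have $Y^i_0=\inf_{\beta\in\cA^i}\cJ^i_\CL(\beta,\ba^{-i})$, and the infimum is attained at $\beta=-DH^i(Z^{ii})$. The process $e^i:=\alpha^i+DH^i(Z^{ii})$ satisfies $\E^{\ba}\int_0^T|e_t|^2dt\le2n\,\eps(\ba)$.
\end{lemma}

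\begin{proof}
Taking expectations in \eqref{eq:BSDE} under $\PP^{(\beta,\ba^{-i})}$ gives
\[
\cJ^i_\CL(\beta,\ba^{-i})-Y^i_0=\E^{(\beta,\ba^{-i})}\int_0^T\big(L^i(\beta_t)+\beta_t\cdot Z^{ii}_t+H^i(Z^{ii}_t)\big)dt.
\]
The integrand vanishes for $\beta=-DH^i(Z^{ii})$, and in general it is bounded below by \eqref{eq:fenchel}.
\end{proof}

\begin{remark}\label{rem:exist}
Closed-loop Nash equilibria exist. By \cite{HLP}, a system of backward SDEs driven by Brownian motion has a solution if its data are functions of the current position with polynomial growth, and its driver is continuous and of linear growth in $Z$. Apply this to the system \eqref{eq:BSDE} with $\alpha^j=-DH^j(Z^{jj})$, and then use Lemma \ref{lem:BR}. This fact is needed only in Corollary \ref{cor:iff}.
\end{remark}

\section{Equivalence of the two formulations}\label{sec:main}

\subsection{Statements of the main results}
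From now on, $\oa$ is the open-loop equilibrium started at $(0,\bx_0)$, unless another starting point is specified. It is a function of the driving noise, so we may evaluate it on $\bW^{\ba}$. Define
\[
\Delta(\ba)^2:=\frac1n\E^{\ba}\int_0^T\big|\ba_t-\oa_t(\bW^{\ba})\big|^2dt.
\]
The corresponding states satisfy $\frac1n\E^{\ba}\sup_t|\bX_t-\oX_t|^2\le T\Delta(\ba)^2$.

\begin{theorem}\label{thm:upper}
Under Assumption \ref{ass}, there are $C<\infty$ and $\theta\in(0,1]$, depending only on $(K,\gamma,T,d)$, such that every $\ba\in\cA$ satisfies
\begin{align}
\Delta(\ba)^2&\le C\Big(\eps(\ba)+\min\big\{\kappa(J)^{2\theta},\,|J|^2/n\big\}\Big),\label{eq:upper}\\
\frac1n\sum_{i=1}^n\big|\cJ^i_\CL(\ba)-\cJ^i_\OL(\oa)\big|&\le\eps(\ba)+C\big(\Delta(\ba)+\eps(\ba)^{1/2}\big).\label{eq:values}
\end{align}
If $4K(1+2d)T\le1$, one can take $\theta=1$.
\end{theorem}

\begin{theorem}\label{thm:lower}
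For each $k\ge2$ and $\eta\in(0,1]$, there are $K<\infty$ and $c_0>0$ with the following property. For every $n$ and every network $J$ with $\kappa_k(J)\ge\eta$, there is a game on $J$ satisfying Assumption \ref{ass} with this $K$ and with $(\gamma,T,d)=(\frac12,1,k)$, in which
\[
\Delta(\ba)^2+\eps(\ba)\ge c_0\qquad\text{for every }\ba\in\cA.
\]
\end{theorem}

\begin{corollary}\label{cor:iff}
For a sequence of $n\times n$ networks $J^n$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\kappa_k(J^n)\to0$ for every $k\ge2$.
\item For every sequence of games on $J^n$ satisfying Assumption \ref{ass} with $(K,\gamma,T,d)$ independent of $n$, and every sequence $\ba^n$ of closed-loop Nash equilibria, $\Delta(\ba^n)\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\kappa_k\le1$, statement (a) is equivalent to $\kappa(J^n)\to0$. It implies (b) by Theorem \ref{thm:upper}. If (a) fails, apply Theorem \ref{thm:lower} along a subsequence and use Remark \ref{rem:exist}.
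\end{proof}

Both theorems rest on the following estimate, which identifies the order of the gap in each individual game. When the $H^i$ are $C^2$, define
\[
\sigma^i:=DH^i(u^i)-DH^i(u^i+c^i),\qquad\Sigma(\ba)^2:=\frac1n\E^{\ba}\int_0^T|\sigma(t,\bX_t)|^2dt.
\]
Thus $\sigma^i$ is the change in the action of player $i$ caused by taking the strategic term into account.

\begin{theorem}\label{thm:twosided}
Suppose that Assumption \ref{ass} holds and that each $H^i$ is $C^2$. Then every $\ba\in\cA$ satisfies \eqref{eq:values}, as well as
\[
\Delta(\ba)\le C\big(\Sigma(\ba)+\eps(\ba)^{1/2}\big)\qquad\text{and}\qquad\Sigma(\ba)\le C\big(\Delta(\ba)+\eps(\ba)^{1/2}\big).
\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm:twosided}}
We work under $\PP^{\ba}$ and write $\bW=\bW^{\ba}$. The functions $u,v,a,c,\Gamma,\sigma$ are evaluated at $(t,\bX_t)$. Set
\[
\delta=\ba-a,\qquad\widehat Y^i=Y^i-v^i,\qquad\widehat Z^{ij}=Z^{ij}-D_jv^i.
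\]
Use It\^o's formula with \eqref{eq:vPDE}, \eqref{eq:envelope} and the identity $L^i(a^i)=-a^i\cdot u^i-H^i(u^i)$. Together with \eqref{eq:BSDE}, this gives
\begin{align*}
dv^i&=\big(H^i(u^i)+u^i\cdot\alpha^i-F^i+(\Gamma\delta)_i\big)dt+\sum_jD_jv^i\cdot dW^j,\\
dY^i&=\big(H^i(Z^{ii})+Z^{ii}\cdot\alpha^i-F^i\big)dt+\sum_jZ^{ij}\cdot dW^j.
\end{align*}
Hence $\widehat Y_T=0$ and $d\widehat Y=q\,dt+\widehat Z\,d\bW$, where
\[
q^i=r^i-(\Gamma\delta)_i,\qquad r^i=H^i(Z^{ii})-H^i(u^i)+(Z^{ii}-u^i)\cdot\alpha^i.
\]
Convexity of $H^i$ yields
\[
(Z^{ii}-u^i)\cdot\delta^i\le r^i\le(Z^{ii}-u^i)\cdot e^i.
\]
Now $Z^{ii}-u^i=\widehat Z^{ii}+c^i$, while $|\delta^i|,|e^i|\le2K$ and $|c^i|\le C$. It follows that $|r^i|\le2K|\widehat Z^{ii}|+C(|\delta^i|+|e^i|)$. Since $|\Gamma|_\op\le C$, there is $C_0=C_0(K,\gamma,T,d)$ with
\[
|q|^2\le C_0\big(|\widehat Z|^2+|\delta|^2+|e|^2\big).
\]

Let $\lambda=5C_0$ and $\|\beta\|_\lambda^2=\E^{\ba}\int_0^T\exp(\lambda t)|\beta_t|^2dt$. Apply It\^o's formula to $\exp(\lambda t)|\widehat Y_t|^2$, and use $-2\widehat Y\cdot q\le\lambda|\widehat Y|^2+|q|^2/\lambda$. We obtain
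\[
|\widehat Y_0|^2+\|\widehat Z\|_\lambda^2\le\tfrac15\big(\|\widehat Z\|_\lambda^2+\|\delta\|_\lambda^2+\|e\|_\lambda^2\big),
\]
and therefore
\begin{equation}\label{eq:energy}
\max\big\{|\widehat Y_0|,\|\widehat Z\|_\lambda\big\}\le\tfrac12\big(\|\delta\|_\lambda+\|e\|_\lambda\big).
\end{equation}
By the definitions of $\delta$, $e$ and $\sigma$,
\[
\delta^i-\sigma^i=e^i+DH^i(u^i+c^i)-DH^i(Z^{ii}).
\]
As $DH^i$ is $1$-Lipschitz, \eqref{eq:energy} gives $\|\delta-\sigma\|_\lambda\le\|e\|_\lambda+\|\widehat Z\|_\lambda\le\frac12\|\delta\|_\lambda+\frac32\|e\|_\lambda$. Consequently
\begin{equation}\label{eq:both}
\|\delta\|_\lambda\le2\|\sigma\|_\lambda+3\|e\|_\lambda,\qquad\|\sigma\|_\lambda\le\tfrac32\big(\|\delta\|_\lambda+\|e\|_\lambda\big).
\end{equation}

It remains to compare $\delta$ with $\delta':=\ba-\oa(\bW)$. We have $\oa_t(\bW)=a(t,\oX_t)$ and $\bX_t-\oX_t=\int_0^t\delta'$. Hence $|\delta_t-\delta'_t|\le C\int_0^t|\delta'_s|\,ds$, and Gronwall's inequality gives
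\begin{equation}\label{eq:equiv}
C^{-1}n\Delta(\ba)^2\le\E^{\ba}\int_0^T|\delta_t|^2dt\le Cn\Delta(\ba)^2.
\end{equation}
The two asserted inequalities follow from \eqref{eq:both}, \eqref{eq:equiv} and Lemma \ref{lem:BR}. Finally, $\cJ^i_\CL(\ba)-\cJ^i_\OL(\oa)$ is the sum of $\widehat Y^i_0$ and the regret of player $i$. So \eqref{eq:values} follows from \eqref{eq:energy}. \qed

\begin{remark}
By Girsanov's theorem, $\frac12\E^{\ba}\int_0^T|\delta_t|^2dt$ is the relative entropy of the law of $\bX$ with respect to that of $\oX$. Thus \eqref{eq:equiv} shows that $\Delta(\ba)^2$ is comparable to the relative entropy per player. In particular, the gap in Theorem \ref{thm:lower} is not an artifact of the coupling.
\end{remark}

\subsection{Estimating the strategic term}
We call an element of $\cD$ a \emph{word of length $0$}, and a product of $k\ge1$ elements of $\cE$ a \emph{word of length $k$}. Words can be multiplied, and their lengths add. On the span $\mathfrak A$ of all words, define
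\[
\|M\|_*:=\inf\Big\{\sum_l|\lambda_l|(2d)^{k_l}:\ M=\sum_l\lambda_lw_l,\ \ w_l\text{ a word of length }k_l\Big\}.
\]
This is submultiplicative and dominates $|M|_\op$. So it is a norm on the finite-dimensional algebra $\mathfrak A$.

\begin{lemma}\label{lem:word}
For $E\in\cE$ and $M\in\mathfrak A$, we have $\big(\sum_i|(EM)_{ii}|^2\big)^{1/2}\le2\sqrt{dn}\,\kappa(J)\|M\|_*$.
\end{lemma}

\begin{proof}
It suffices to take for $M$ a word of length $k$, and to bound the left side by $2\sqrt{dn}\,\kappa(J)(2d)^k$. For $k=0$ the left side vanishes. Let $k\ge1$. If $J$ is nonnegative, then $|(EM)_{ii}|_\op\le(J^{k+1})_{ii}$, which gives the bound $\sqrt{dn}\,\kappa_{k+1}(J)$.

Otherwise $EM=\Theta_0\JJ\Theta_1\cdots\Theta_k\JJ\Theta_{k+1}$ with $\Theta_l\in\cD$. Removing the two outer factors does not decrease the left side. Fix one of the $d^2$ positions within a block. The entries at this position in the diagonal blocks of $\JJ\Theta_1\cdots\Theta_k\JJ$ form a vector in $\R^n$. It is a sum of $d^{k-1}$ vectors of the kind appearing in the definition of $\kappa_{k+1}$. This gives the bound $d^k\sqrt n\,\kappa_{k+1}(J)$. In both cases we conclude using $\kappa_{k+1}\le2^{k+1}\kappa$.
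\end{proof}

\begin{proposition}\label{prop:c}
Suppose that each $H^i$ is $C^2$. There is $\theta=\theta(K,\gamma,T,d)\in(0,1]$ such that $|c(t,\bx)|\le C\sqrt n\,\kappa(J)^\theta$ for all $(t,\bx)$. If $4K(1+2d)T\le1$, one can take $\theta=1$.
\end{proposition}

\begin{proof}
Fix $(t,\bx)$. We estimate the operators of Section \ref{sec:lin} in two different spaces.

\smallskip\noindent\textbf{Convergence in $\cH_t$:} Let $C_1\ge2$ be a bound on the norm of $\cM$, as in \eqref{eq:coercive}, and let $\tau=\gamma/C_1^2$. Then $I-\tau\cM$ has norm at most $\rho:=(1-\gamma^2/C_1^2)^{1/2}\in(0,1)$. The operators
\[
\cM_m:=\tau\sum_{l=0}^{m-1}(I-\tau\cM)^l
\]
satisfy $\cM^{-1}-\cM_m=\cM^{-1}(I-\tau\cM)^m$, which has norm at most $\rho^m/\gamma$. Define $\Phi^{(m)}$, $\Gamma^{(m)}$ and $c^{(m)}$ as in \eqref{eq:Phi}, with $\cM_m$ in place of $\cM^{-1}$. Then $|(\Gamma-\Gamma^{(m)})\bz|\le C\rho^m|\bz|$ for every $\bz$. Hence $|c-c^{(m)}|\le C\sqrt n\,\rho^m$.

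\smallskip\noindent\textbf{Growth in $\mathfrak A$:} Let $\cB$ be the space of bounded progressively measurable $\mathfrak A$-valued processes, normed by the essential supremum of $\|\cdot\|_*$. We have $\|S_s^{1/2}\|_*\le1$ and $\|Q_s\|_*\le K_1:=K(1+2d)$. Integrals and conditional expectations preserve $\mathfrak A$ and satisfy Jensen's inequality for $\|\cdot\|_*$. So $\|b\|_\cB\le K_1(1+T)$, and $\cK$ acts on $\cB$ with norm at most $K_1T(1+T)$. Therefore $\|\Phi^{(m)}\|_\cB\le CR^m$ for some $R=R(K,\gamma,T,d)>1$. Since $\partial\Psi_s\in K\cE$, we may apply Lemma \ref{lem:word} under the expectation defining $\Gamma^{(m)}$. This gives $|c^{(m)}|\le C\sqrt n\,R^m\kappa(J)$.

\smallskip
Combining the two estimates,
\[
|c|\le C\sqrt n\,\big(\rho^m+R^m\kappa(J)\big)\qquad\text{for every }m\ge1.
\]
If $\kappa(J)=0$, let $m\to\infty$. Otherwise take the least $m$ with $(\rho/R)^m\le\kappa(J)$. This proves the claim with $\theta=\log(1/\rho)/\log(R/\rho)$.

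If $4K_1T\le1$, then $\cK$ has norm at most $\frac12$ on $\cB$. The Neumann series for $\cM^{-1}$ then converges on $\cB$, so $\|\Phi\|_\cB\le C$. Lemma \ref{lem:word} gives $|c|\le C\sqrt n\,\kappa(J)$ directly.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}
Suppose first that each $H^i$ is $C^2$. Since $|\sigma|\le|c|$, the result follows from Theorem \ref{thm:twosided}, Proposition \ref{prop:c} and the bound $|c|\le C|J|$ of Lemma \ref{lem:lin}.

In general, let $H^i_\eta$ be the convolution of $H^i$ with a smooth probability density supported in the ball of radius $\eta$. Then $H^i_\eta$ is smooth, $0\le D^2H^i_\eta\le I$, and $|H^i_\eta-H^i|\le K\eta$. The function $L^i_\eta(a)=\sup_p(-a\cdot p-H^i_\eta(p))$ is infinite off $A^i$ and within $K\eta$ of $L^i$ on $A^i$. By convex duality it satisfies Assumption \ref{ass}(i) and has Hamiltonian $H^i_\eta$. So the theorem holds for the game with costs $L^i_\eta$, with constants independent of $\eta$.

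We now let $\eta\to0$. The measure $\PP^{\ba}$ does not depend on $\eta$, and each closed-loop cost changes by at most $KT\eta$. Let $\oa^\eta$ be the new open-loop equilibrium. Add the inequalities \eqref{eq:VI} for the two games, each tested at the equilibrium of the other. By \eqref{eq:mono},
\[
\gamma\|\oa^\eta-\oa\|^2\le2nKT\eta.
\]
The open-loop costs converge as well, because $\cJ^i_\OL(\oa)=\min_\beta\cJ^i_\OL(\beta,\oa^{-i})$ and $F^i,G^i$ are Lipschitz in $(x^j)_{j\ne i}$. Thus \eqref{eq:upper} and \eqref{eq:values} pass to the limit. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
We build a game in which coordinate $m$ of each player responds to coordinate $m+1$ of its neighbors. A change in coordinate $k$ of player $i$ then returns to that player along the cycles of length $k$.

\smallskip\noindent\textbf{Step 1: The game.} Take $d=k$, $T=1$, $\bx_0=0$ and $F^i=0$. Let $\Theta_1,\dots,\Theta_{k-1}$ attain the maximum in \eqref{eq:kappa}, and let $\theta^i_m$ be the $i$th diagonal entry of $\Theta_m$. The parameters $R,\Lambda\ge1$ will be chosen in Step 3. Let $\chi$ be a smooth odd function such that
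\[
\chi(y)=y\text{ on }[0,R],\qquad\chi(y)=2R\text{ on }[3R,\infty),\qquad0\le\chi'\le1,\qquad|\chi''|\le1/R.
\]
Let $H^i(p)=\sum_{m=1}^k\int_0^{p_m}\chi$. This is the Hamiltonian of the cost $L^i(a)=\sup_p(-a\cdot p-H^i(p))$ on $A^i=[-2R,2R]^k$. With $h^i=\sum_jJ_{ij}x^j\in\R^k$, define
\[
G^i(\bx)=\Lambda h^i_1+\frac16\sum_{m=1}^{k-1}\theta^i_m\,\chi(x^i_m)\,\chi(h^i_{m+1}).
\]
Since $J_{ii}=0$, the entries of $\bG$ are $\bG^i_m=\frac16\theta^i_m\chi'(x^i_m)\chi(h^i_{m+1})$ for $m<k$, and $\bG^i_k=0$. The matrix $D\bG$ is the sum of a diagonal matrix of norm at most $\frac13$ and an element of $\frac16\cD\JJ$. So $|D\bG|_\op\le\frac12$, and Assumption \ref{ass} holds with $\gamma=\frac12$ and $K=K(k,R,\Lambda)$.

The entries of $\bG$, and hence those of $u$, are bounded by $R/3$. Therefore $a=-u$ and $S=I$. Moreover $u^i_k=0$, so $\sigma^i_k=-\chi(c^i_k)$. Since $|c^i|\le C$, we obtain
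\begin{equation}\label{eq:sigmac}
|\sigma|\ge C^{-1}|c_k|,\qquad\text{where }c_k:=(c^1_k,\dots,c^n_k).
\end{equation}

\smallskip\noindent\textbf{Step 2: Comparison with a linear system.} Fix $(t,\bx)$, and write $Q=D\bG(\oX_1)$ and $\Phi=\Phi_1$. Then
\[
\oX_1=\bx+\bB_1-\bB_t-\int_t^1\E_s[\bG(\oX_1)]\,ds,\qquad\Phi=I-\int_t^1\E_s[Q\Phi]\,ds.
\]
Using $\bG(0)=0$ and $|D\bG|_\op\le\frac12$, we get
\begin{equation}\label{eq:apriori}
\|\oX_1\|_{L^2}\le2\big(|\bx|+\sqrt{nk}\big),\qquad\|\Phi\bz\|_{L^2}\le2|\bz|.
\end{equation}
For $\bz\in(\R^k)^n$, write $\bz_m=(z^1_m,\dots,z^n_m)$. The matrix $Q^0=D\bG(0)$ acts by $(Q^0\bz)_m=\frac16\Theta_mJ\bz_{m+1}$ for $m<k$, and $(Q^0\bz)_k=0$. Put $\Phi^0=(I+(1-t)Q^0)^{-1}$, so that $|\Phi^0|_\op\le2$. Expanding the inverse as a finite geometric series, we find
\begin{equation}\label{eq:cyclefound}
(\JJ\Phi^0)_{(i,1),(i,k)}=\Big(-\frac{1-t}6\Big)^{k-1}\big(J\Theta_1J\cdots\Theta_{k-1}J\big)_{ii}.
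\end{equation}

Row $(i,m)$ of $Q-Q^0$ vanishes unless $|x^i_m|>R$ or $|h^i_{m+1}|>R$ at the point $\oX_1$. There are at most $2|\oX_1|^2/R^2$ such rows, and $|Q-Q^0|_\op\le1$. Hence $|Q-Q^0|^2\le2|\oX_1|^2/R^2$. We also have
\[
\Phi-\Phi^0=-\int_t^1\E_s\big[Q(\Phi-\Phi^0)+(Q-Q^0)\Phi^0\big]ds.
\]
Taking $L^2$ norms of Frobenius norms and using \eqref{eq:apriori},
\begin{equation}\label{eq:close}
\|\Phi-\Phi^0\|_{L^2}\le4\|Q-Q^0\|_{L^2}\le12\big(|\bx|+\sqrt{nk}\big)/R.
\end{equation}

\smallskip\noindent\textbf{Step 3: The strategic term is large.} By \eqref{eq:Phi},
\[
c^i_k=\Lambda\,\E\big[(\JJ\Phi)_{(i,1),(i,k)}\big]+\frac16\sum_{m=1}^{k-1}\theta^i_m\,\E\big[\chi(x^i_m)\chi'(h^i_{m+1})(\JJ\Phi)_{(i,m+1),(i,k)}\big],
\]
where $x^i$ and $h^i$ are evaluated at $\oX_1$. The second term is at most $R\sqrt k$ in absolute value, by \eqref{eq:apriori} and the Cauchy--Schwarz inequality. Suppose that $t\le\frac12$ and $|\bx|\le6\sqrt{nk}$. Then \eqref{eq:cyclefound} and \eqref{eq:close} give
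\[
n^{-1/2}|c_k(t,\bx)|\ge\Lambda\big(12^{1-k}\eta-84\sqrt k/R\big)-R\sqrt k.
\]
Choose $R=168\sqrt k\,12^{k-1}/\eta$ and $\Lambda=2\cdot12^{k-1}(1+R\sqrt k)/\eta$. The right side then equals $1$. All constants now depend only on $(k,\eta)$.

\smallskip\noindent\textbf{Step 4: Conclusion.} Let $\ba\in\cA$. We may assume that $\Delta(\ba)\le1$. The open-loop equilibrium started at $(0,0)$ satisfies $\|\oX_t\|_{L^2}\le\sqrt{nk}+\frac12\|\oX_1\|_{L^2}\le2\sqrt{nk}$. Hence $\|\bX_t\|_{L^2(\PP^{\ba})}\le3\sqrt{nk}$, and $\PP^{\ba}(|\bX_t|\le6\sqrt{nk})\ge\frac34$ for every $t$. Step 3 and \eqref{eq:sigmac} give $\Sigma(\ba)\ge C^{-1}$. The second inequality of Theorem \ref{thm:twosided} completes the proof. \qed

\section{Application to specific networks}\label{sec:examples}

\subsection{Undirected networks and nonnegative weights}

\begin{proposition}\label{prop:det}
Let $J$ be a network and $k\ge2$.
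\begin{enumerate}[(i)]
\item We have $n^{-1}|\tr J^k|\le\kappa_k(J)\le n^{-1/2}|J|$. In particular, $\kappa_2(J)\ge|J|^2/n$ if $J$ is symmetric.
\item If $J$ has nonnegative entries, then $\kappa_k(J)^2\le n^{-1}\tr J^k$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the lower bound in (i), take each $\Theta_m=I$ and apply the Cauchy--Schwarz inequality. For the upper bound, the product in \eqref{eq:kappa} has Frobenius norm at most $|J|$. In (ii), the maximum in \eqref{eq:kappa} is attained at $\Theta_m=I$, and $0\le(J^k)_{ii}\le1$.
\end{proof}

This gives the deterministic criteria announced in the introduction. For symmetric or nonnegative $J$ we may take $\Theta_m=I$ in the proof of Theorem \ref{thm:lower}, with $k=2$ in the symmetric case. So the failure of equivalence already occurs in games where all players have the same cost as a function of $(x^i,h^i)$.

\subsection{Random directed graphs}

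\begin{proposition}\label{prop:perm}
Let $J$ be the average of $D\ge1$ independent uniformly random permutation matrices, with its diagonal replaced by zeros. Then $J$ is a network and $\E[\kappa(J)^2]\le2/n$.
\end{proposition}

\begin{proof}
The average has norm at most one, and deleting entries of a nonnegative matrix cannot increase its norm. Fix a sequence of $k\le n/2$ of the permutations, with repetitions allowed. Apply them in turn to a vertex $i$, revealing their values only as needed. As long as the visited vertices are distinct, step $m$ is uniform on a set of at least $n-m+1$ vertices. It therefore hits a visited vertex with probability at most $m/(n-m+1)$. So the walk ends at $i$ with probability at most $2k^2/n$, a bound which is trivial for $k>n/2$. Averaging over sequences and using Proposition \ref{prop:det}(ii), we get $\E[\kappa_k(J)^2]\le2k^2/n$. Multiply by $4^{-k}$ and sum over $k\ge2$.
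\end{proof}

\subsection{Gaussian couplings}
Let $\Xi$ be an $n\times n$ matrix with zero diagonal. Suppose that the pairs $(\Xi_{ij},\Xi_{ji})$, $i<j$, are independent centered Gaussian vectors, with variances $1/n$ and correlation $\varrho\in[-1,1]$. Then $\Xi$ is a combination of a symmetric and an antisymmetric Wigner matrix, with coefficients $\sqrt{(1\pm\varrho)/2}$. Each of these has norm tending to $2$, so $|\Xi|_\op\le3$ with probability tending to one. Let $J$ be the projection of $\Xi/3$, in Frobenius norm, onto the closed convex set of networks. Thus $J=\Xi/3$ with probability tending to one, and $J$ is a $1$-Lipschitz function of $\Xi$.

\begin{proposition}\label{prop:gauss}
If $\varrho=0$, then $\E[\kappa(J)^2]\le C_2/n$ for a universal constant $C_2$. If $\varrho\ne0$, then $\kappa_2(J)\ge|\varrho|/10$ with probability tending to one.
\end{proposition}

\begin{proof}
The second claim follows from Proposition \ref{prop:det}(i), because $n^{-1}\tr\Xi^2\to\varrho$ in probability.

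Let $\varrho=0$. By convexity, the maximum in \eqref{eq:kappa} may be restricted to diagonal entries $\pm1$. This leaves at most $2^{nk}$ choices. Fix one of them and put $w=J\Theta_1\cdots\Theta_{k-1}J$. Fix also $i$, and let $\Pi$ be the projection that sets the $i$th coordinate to zero. Splitting each closed walk at its first return to $i$ gives
\[
|w_{ii}|\le\sum_{m=2}^k|r_m|,\qquad r_m:=\big(J\,\Pi\Theta_1J\,\Pi\Theta_2J\cdots\Pi\Theta_{m-1}J\big)_{ii},
\]
since the remainder of the walk contributes a factor of absolute value at most one.

Negating row $i$ of $\Xi$ preserves its law. This operation is an isometry that preserves the set of networks, so it negates row $i$ of $J$, and hence negates $r_m$. Thus $\E r_m=0$. Since $r_m$ is an $m$-Lipschitz function of $\Xi$, the Gaussian Poincar\'e inequality gives $\E r_m^2\le m^2/n$. It follows that $\E w_{ii}^2\le k^4/n$ for every $i$, and so $\E|\diag w|\le k^2$.

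The function $|\diag w|$ is $k$-Lipschitz in $\Xi$. Gaussian concentration and a union bound give, for $s\ge0$,
\[
\PP\big(\sqrt n\,\kappa_k(J)>k^2+s\big)\le2^{nk}\exp\big(-ns^2/(2k^2)\big).
\]
Integrating shows that $n\,\E[\kappa_k(J)^2]$ is at most a universal multiple of $k^4$. Multiply by $4^{-k}$ and sum over $k\ge2$.
\end{proof}

Consider the random graphs of Proposition \ref{prop:perm}, or the Gaussian couplings with $\varrho=0$, and fix $(K,\gamma,T,d)$. Theorem \ref{thm:upper} shows that every closed-loop Nash equilibrium satisfies $\Delta(\ba)^2=O(n^{-\theta})$ in probability, with $\theta=1$ for short horizons. The estimate is uniform over all games satisfying Assumption \ref{ass}, so the costs and the initial state may be chosen after the network is drawn.

\end{document}
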